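\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\PI}{\partial_{\infty}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Properly Embedded $H$-Planes with Arbitrary Jordan Boundary at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $|H|<1$, every Jordan curve at infinity of $\BH^3$ bounds a properly embedded plane of constant mean curvature $H$. The same holds in any Cartan-Hadamard $3$-manifold with curvature $K\leq -1$ and $\int^\infty e^{-r}\log \max_{B_r}|K|\,dr<\infty$. This condition is sharp. In particular, the bound $K\leq -1$ alone does not make the asymptotic Plateau problem solvable.
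\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Jordan curve in the sphere at infinity of $\BH^3$, and let $|H|<1$. The asymptotic $H$-Plateau problem is to span $\Gamma$ by a plane of constant mean curvature $H$, called an $H$-plane. For $H=0$, Anderson found embedded solutions \cite{A1}, and Soma found properly embedded ones \cite{So}. For $H\neq 0$, Tonegawa constructed solutions of uncontrolled topology \cite{To}. Coskunuzer obtained a properly embedded $H$-plane when $\Gamma$ has a $C^1$ point \cite{Co2}. He later obtained an embedded $H$-plane for every $\Gamma$, but without properness \cite{Co3}. Properness is a real issue, since there are complete embedded $H$-planes in $\BH^3$ which are not proper \cite{CMT}. This leaves open whether every Jordan curve bounds a properly embedded $H$-plane.

The problem also makes sense in any Cartan-Hadamard manifold $X$ with curvature $K\leq -1$, and there even the case $H=0$ has remained open. Area minimizing solutions exist when $X$ has bounded geometry \cite{BL}, \cite{La}. Casteras, Holopainen and Ripoll replaced bounded geometry by a convexity condition at infinity, and also treated prescribed mean curvature \cite{CHR1}, \cite{CHR2}. Ripoll and Tomi found minimal disks for a special class of metrics \cite{RT}. To our knowledge, the results that assume only $K\leq -1$ and a bound on the growth of $|K|$ allow at most exponential growth. It has not been known whether any such bound is needed. For the Dirichlet problem at infinity, some further hypothesis is known to be necessary \cite{An}, \cite{Bo}, \cite{HR}.

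We settle both questions. Fix $o\in X$, and let $B_r$ be the closed ball of radius $r$ about $o$.

\vspace{0.3cm}

\noindent \textbf{Theorem 5.3.} Let $X$ be a Cartan-Hadamard $3$-manifold with $K\leq -1$ and
\begin{equation}\tag{V}
\int_2^\infty e^{-r}\,\log\log \Vol(B_r)\,dr<\infty .
\end{equation}
Let $\Gamma\subset\PI X$ be a Jordan curve, and let $0\leq H<1$. Then there is a properly embedded stable $H$-plane $P\subset X$ with $\PI P=\Gamma$. Its mean curvature vector can be made to point to either side of $\Gamma$.

\vspace{0.3cm}

For $H\neq 0$ this is new already in $\BH^3$. Suppose that $\log|K|\leq\Phi(r)$ on $B_r$. Then volume comparison gives $\log\log\Vol(B_r)\leq \Phi(r)/2+\log r+C$. Hence (V) holds whenever $\int^\infty e^{-r}\Phi(r)\,dr<\infty$, which allows $|K|$ to grow like $\exp(e^r/r^2)$. This integral test is sharp.

\vspace{0.3cm}

\noindent \textbf{Theorem 6.1.} Let $\Phi\geq 0$ be nondecreasing with $\int_0^\infty e^{-r}\Phi(r)\,dr=\infty$. Then there are a Cartan-Hadamard $3$-manifold $X$ and an open disk $\mathcal U\subset\PI X$ such that:
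\begin{enumerate}
\item $K\leq -1$, and $\log|K|\leq\Phi(r)+C(r+1)$ on $B_r$ for a constant $C$;
\item no connected, noncompact, properly immersed surface of bounded mean curvature has its asymptotic boundary in $\mathcal U$.
\end{enumerate}

\vspace{0.3cm}

So no Jordan curve in $\mathcal U$ bounds a proper $H$-surface with $|H|<1$, of any topology.

Our strategy for Theorem 5.3 has parallels in Coskunuzer's work on the properness of least area planes \cite{Co1}. Where convexity is not enough, he takes as barriers the solutions of auxiliary variational problems, namely least area annuli that close in on $\Gamma$. A linking condition then decides which disks these barriers stop. The annuli exist because two nearby disks can be traded for an annulus of smaller area, as in \cite{Ha}. It is this trade that requires a smooth point on $\Gamma$.

We borrow this trade, and our proof has analogues of the other two ingredients. Our barriers are outermost surfaces of prescribed mean curvature, which close in on the solution from one side. We trade two disks for an annulus only at a small scale inside $X$, where the regularity of $\Gamma$ plays no role. This shows that the barriers converge to an embedded surface. A linking argument with the same barriers then shows that a separating component of the limit is a plane.

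Section 2 collects the results that we quote. In Section 3 we estimate how far an $H$-surface can turn while it crosses the spheres $\partial B_r$. Section 4 contains the Key Lemma on barriers, and Section 5 the proof of Theorem 5.3. We prove Theorem 6.1 in Section 6, and end with some remarks in Section 7.

\section{Preliminaries}

Throughout, $X$ is a complete simply connected Riemannian $3$-manifold with $K\leq -1$. We write $r=d(o,\cdot)$, and $\theta(x)\in S^2\subset T_oX$ for the direction of $x$ seen from $o$. Distance in $S^2$ is denoted by $\angle$. Rays from $o$ identify $S^2$ with $\PI X$, and $\overline X=X\cup\PI X$ is a closed ball in the cone topology.

We use three standard comparison facts. Triangles in $X$ are thinner than triangles in $\BH^2$. Balls have at least their Euclidean volume. The distance $f$ from a point satisfies $\Hess f(e,e)\geq 1-df(e)^2$ for unit vectors $e$.

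\begin{defn}
An immersed surface $S$ is {\em proper} if compact subsets of $X$ have compact preimages in $S$. Its {\em asymptotic boundary} $\PI S$ is the set of its accumulation points in $\PI X$.
\end{defn}

\begin{defn}
A {\em domain} is a compact $3$-dimensional submanifold with smooth boundary, not necessarily connected. The mean curvature $H_S$ of a surface $S$ is the average of its principal curvatures. On the boundary of a domain we use the outer normal, with the sign for which $H_{\partial B_r}>1$. For a function $h$ and a bounded set $F$ of finite perimeter, let
$$I_h(F)=\Per(F)-2\int_F h .$$
A domain $F$ is critical for $I_h$ exactly when $H_{\partial F}=h$.
\end{defn}

\begin{defn}
An {\em $H$-surface} is a two-sided surface of constant mean curvature $H$. It is an {\em $H$-plane} if it is diffeomorphic to $\BR^2$. It is {\em stable} if $\int|\nabla\varphi|^2\geq\int(|A|^2+\mathrm{Ric}(\nu,\nu))\varphi^2$ for all compactly supported $\varphi$. Here $A$ is the second fundamental form and $\nu$ is the unit normal.
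\end{defn}

The first result that we quote is the existence of the outermost marginally trapped surface, due to Andersson and Metzger and to Eichmair. We state it for initial data whose extrinsic curvature is $-h$ times the metric.

\begin{thm} \cite[Section 7]{AM}, \cite{Ei}
Let $N$ be a compact connected orientable Riemannian $3$-manifold, and let $h$ be a smooth function on $N$. Let $\partial N$ be the disjoint union of nonempty closed surfaces $\partial^-N$ and $\partial^+N$. Suppose that $\partial^+N$ has mean curvature $>h$ for the normal pointing out of $N$, and that $\partial^-N$ has mean curvature $<h$ for the normal pointing into $N$.

Call a domain $T\subset N$ {\em trapped} if it is a neighborhood of $\partial^-N$, misses $\partial^+N$, and satisfies $H_{\partial T}\leq h$ on $\partial T-\partial^-N$. Then there is a trapped domain $T$ that contains all the others, and $H_{\partial T}=h$ on $\partial T-\partial^-N$.
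\end{thm}

We also need two regularity theorems and a curvature estimate.

\begin{thm} \cite{Ma}, \cite{Mo}
Let $h$ be a continuous function on $X$. Suppose that $F$ minimizes $I_h$ among the subsets of a ball $B$, and that $\overline F\subset\Int B$. Then, after a change on a null set, $F$ is bounded by a closed embedded $C^{1,\alpha}$ surface which weakly satisfies $H_{\partial F}=h$.
\end{thm}

\begin{thm} \cite{HS}
Every smooth simple closed curve in $X$ bounds a compact, oriented, embedded area minimizing surface.
\end{thm}

\begin{thm} \cite{RST}
For every $s>0$ there is a constant $C$ such that every stable $H$-surface properly embedded in $\Int B_{s+1}$ satisfies $|A|\leq C$ in $B_s$.
\end{thm}

\section{Intersection of $H$-Surfaces with Large Spheres}

In this section we assume (V) and fix $H_*\in(0,1)$. A closed set $\Sigma\subset X$ is {\em admissible in} a set $Q$ if it is a smooth embedded surface without boundary near each point of $\Sigma\cap Q$, and $|H_\Sigma|\leq H_*$ on $\Sigma\cap Q$. We show that such a set must continue outwards in an almost constant direction.

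Summing the change of direction over successive shells is an idea of Anderson \cite{A2}. To handle one shell without a lower curvature bound, we use a smoothed minimum of many distance functions. It is almost convex because their gradients are almost parallel.

\begin{lem}
There are $r_0>1$ and a continuous, decreasing, integrable function $\eps:[r_0,\infty)\to(0,\pi)$ with the following property. Let $x\in\Sigma$ with $R=r(x)\geq r_0$, and let $\Sigma$ be admissible in
$$Q_x=\{y : R-1\leq r(y)\leq R+\tfrac12,\ \ \angle(\theta(y),\theta(x))\leq\eps(R)\}.$$
Then $\Sigma\cap Q_x$ contains a point with $r=R+\frac12$.
\end{lem}

\begin{proof}
A $\frac1{10}$-separated subset of $\partial B_\rho$ has at most $c_0\Vol(B_{\rho+1})$ points, where $c_0$ is universal. For $\rho\geq 2$ put
$$\beta(\rho)=10\log\big(1+c_0\Vol(B_{\rho+1})\big),\qquad R(\rho)=\rho+\frac12\log\frac{200(1+\beta(\rho))}{1-H_*}.$$
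The function $R(\rho)$ is continuous and increasing, and $R(\rho)>\rho+2$. Let $r_0=R(2)$, and define $\eps$ by $\eps(R(\rho))=20e^{-\rho}$. By (V),
$$\int_{r_0}^\infty\eps(R)\,dR=20\int_2^\infty e^{-\rho}\,(R(\rho)-r_0)\,d\rho<\infty .$$

Now let $R=r(x)=R(\rho)$, and write $\eps=\eps(R)$ and $\beta=\beta(\rho)$. Let $Z$ be a maximal $\frac1{10}$-separated subset of $\{z\in\partial B_\rho : \angle(\theta(z),\theta(x))\geq\eps\}$. Let $\mathcal F$ consist of the function $r-\rho+1$ and the functions $d(z,\cdot)$ with $z\in Z$. These are smooth near $Q_x$. Define
$$u=-\frac1\beta\log\sum_{f\in\mathcal F}e^{-\beta f}.$$
By the choice of $\beta$, we have $\min_{\mathcal F}f-\frac1{10}\leq u\leq\min_{\mathcal F}f$.

For $z\in Z$, comparison with the hyperbolic law of cosines gives
$$\cosh d(z,x)\geq 2\sinh R\,\sinh\rho\,\sin^2(\eps/2)\geq \tfrac29\,e^{R+\rho}(\eps/\pi)^2\geq 9e^{R-\rho}.$$
So $d(z,x)\geq R-\rho+1$, and therefore $u(x)\geq R-\rho+0.9$. On the inner face $r=R-1$ of $Q_x$ we have $u\leq R-\rho$. A point $y$ of the lateral face lies within $r(y)-\rho+0.1$ of $Z$, so $u(y)\leq R-\rho+0.6$. Hence, if $\Sigma$ misses the outer face, then $u|_\Sigma$ has a local maximum at an interior point $y$ of $Q_x$.

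Consider the triangle $oyz$ with $z\in Z$. Its comparison angle at $y$ is acute, because $\rho<r(y)$. The sine of that angle is at most $\sinh\rho/\sinh r(y)\leq e^{\rho-R+1}$. So at $y$ we have
$$|\nabla f-\nabla r|\leq\eta:=5e^{\rho-R}\qquad\text{for all } f\in\mathcal F .$$
Write $\nabla u=\sum p_f\nabla f$, where the weights $p_f=e^{\beta(u-f)}$ have sum $1$. Then $|\nabla u|\leq 1$ and $|\nabla u-\nabla f|\leq 2\eta$. For a unit vector $e\in T_y\Sigma$ we have $du(e)=0$, and so $|df(e)|\leq 2\eta$. It follows that
$$\Hess u(e,e)=\sum_f p_f\big(\Hess f(e,e)-\beta\,df(e)^2\big)\geq 1-4(1+\beta)\eta^2=\frac{1+H_*}2 .$$
Thus $\Delta_\Sigma u(y)\geq(1+H_*)-2H_*>0$, which is impossible at a local maximum.
\end{proof}

Let $\delta(R)=\sum_{j\geq0}\eps(R+j/2)$. This function is continuous and decreases to $0$. Applying Lemma 3.1 repeatedly gives the following.

\begin{lem}
Let $x\in\Sigma$ with $r_0\leq r(x)\leq L$, and let
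$$C_x=\{y : r(y)\geq r(x)-1,\ \ \angle(\theta(y),\theta(x))\leq\delta(r(x))\}.$$
If $\Sigma$ is admissible in $C_x\cap B_L$, then $\Sigma\cap C_x$ contains a point with $L-\frac12<r\leq L$.
\end{lem}

\section{Key Lemma}

We now construct the barriers. Let $B$ be a closed ball about $o$, and let $h$ be a smooth {\em positive} function on $X$ with $h<1$ on $\partial B$. Let $O\subset\Int B$ be a nonempty domain such that $B-O$ is connected and $H_{\partial O}<h$.

Apply Theorem 2.1 to $B-\Int O$. It gives a largest domain $E\subset\Int B$ among those with $O\subset\Int E$ and $H_{\partial E}\leq h$. This domain satisfies $H_{\partial E}=h$. We call it the {\em hull} of $O$.

\vspace{0.3cm}

\noindent \textbf{Key Lemma:} The hull $E$ has the following properties.
\begin{enumerate}
\item $I_h(E)\leq I_h(F)$ for every set $F$ of finite perimeter with $E\subset F\subset B$.
\item If $S\subset\Int B$ is a compact embedded surface with $\partial S\subset\Int E$ and $|H_S|<h$, then $S\subset\Int E$.
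\item Every component of $\partial E$ is a sphere.
\end{enumerate}

\vspace{0.3cm}

\noindent \textbf{Outline:} If any of these failed, we could enlarge $E$. For (1) and (2), we minimize a functional that rewards containing both $E$ and a thin neighborhood of $S$. For (3), a handle of $\partial E$ gives a double cover of the exterior of $E$. In that cover, a surface of mean curvature $h$ separates the two copies of $\partial B$. Since $h>0$, a thin collar of this surface can be added to the hull. The use of a cover is borrowed from proofs of topological censorship, see \cite{EGP}.

\begin{proof}
\textbf{Step 1:} ({\em The Hull is a Barrier}) Let $U\subset\Int B$ be a domain, possibly empty, with $H_{\partial U}<h$ on $\partial U-\Int E$. We will show that $U\subset E$.

For $G=E$ and $G=U$, choose a smooth vector field $Y_G$ with $|Y_G|\leq 1$ that equals the outward gradient of the signed distance near $\partial G$. Then $\Div Y_G=2H_{\partial G}$ on $\partial G$. Put
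$$\psi=d(\cdot,X-E)+d(\cdot,X-U),\qquad h'=h+\Lambda\psi .$$
On $E$ we have $\Div Y_E\leq 2h+C\,d(\cdot,X-E)$ for some $C$. The compact set $\{x\in U:\Div Y_U\geq 2h\}$ misses $\partial U-\Int E$, so $\psi$ is positive on it. Hence, for large $\Lambda$, we have $\Div Y_G<2h'$ in $\Int G$ in both cases.

Let $F$ minimize $I_{h'}$ among the subsets of $B$. By the divergence theorem,
$$\Per(F\cup G)-\Per(F)\leq\Per(G)-\Per(F\cap G)\leq\int_{G-F}\Div Y_G .$$
So $I_{h'}(F\cup G)<I_{h'}(F)$ unless $G-F$ is a null set. Therefore $E\cup U\subset F$.

Take a smaller concentric ball $B'\supset E\cup U$ such that $\Delta r>2h$ on $B-B'$. The same computation with $\nabla r$ gives $\Per(F\cap B')\leq\Per(F)-\int_{F-B'}\Delta r$. Therefore $F\subset B'$.

By Theorem 2.2, $\partial F$ is an embedded $C^{1,\alpha}$ surface of mean curvature $h'$. It misses $\Int E\cup\Int U$, so $h'=h$ on it, and it is smooth by elliptic regularity. The maximality of $E$ now gives $F=E$. In particular $U\subset E$.

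If we take $U=\emptyset$, then $h'=h$ outside $E$, and (1) follows. For (2), let $U$ be a thin normal neighborhood of $S$ with its corners rounded. Outside $\Int E$, the boundary of $U$ is parallel to $S$, with mean curvature as close as we like to $\pm H_S$. So $U\subset E$, and hence $S\subset\Int E$.

\vspace{0.2cm}

\noindent \textbf{Step 2:} ({\em The Hull is Bounded by Spheres}) Let $W=B-\Int E$. It is connected, because a component missing $\partial B$ could be added to $E$. Suppose that some component of $\partial E$ has positive genus. Then $b_1(W)\geq\frac12 b_1(\partial W)>0$, so $W$ has a connected double cover $\widetilde W$. The sphere $\partial B$ lifts to two spheres $S_1$ and $S_2$.

Let $C\subset E$ be a thin closed collar of $\partial E$. Extend the cover to $N=\widetilde W\cup\widetilde C\to W\cup C$, and write $\partial N=S_0\cup S_1\cup S_2$. Increase $h$ near the inner boundary of $C$, without changing it on $W$, and lift it to $N$. In this way we arrange that $S_0$ has mean curvature $<h$ for the normal pointing into $N$.

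First apply Theorem 2.1 with $\partial^+N=S_1$ and $\partial^-N=S_0\cup S_2$. This is allowed, because $S_2$ has negative mean curvature for the normal pointing into $N$. The union of $\widetilde C$ and a thin collar of $S_2$ is trapped, so it lies in the largest trapped domain $T_1$.

A path from $S_2$ to $S_1$ through $\Int\widetilde W$ must leave $T_1$. So some component $\Sigma'$ of $\partial T_1$ meets $\Int\widetilde W$. If $\Sigma'$ touched $\widetilde C$, then by the strong maximum principle it would be a component of $\partial\widetilde C$, which it is not. Hence $\Sigma'\subset\Int\widetilde W$.

Let $C'\subset T_1\cap\Int\widetilde W$ be a thin closed collar of $\Sigma'$. One boundary component of $C'$ is $\Sigma'$, with mean curvature $h$. The other has the opposite outer normal, so its mean curvature is close to $-h$. Since $h>0$, we get $H_{\partial C'}\leq h$.

Now apply Theorem 2.1 with $\partial^+N=S_1\cup S_2$ and $\partial^-N=S_0$. The domain $\widetilde C\cup C'$ is trapped, so it lies in the largest trapped domain $T_2$. These data are invariant under the deck transformation, and hence so is $T_2$. Thus $T_2$ covers a domain $T\subset W\cup C$. The domain $E\cup T$ has its boundary in $W$, where $h$ was not changed, and this boundary has mean curvature $h$. It is strictly larger than $E$, because it contains the image of $C'$. This contradicts the maximality of $E$.
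\end{proof}

\begin{rmk}
Like the annuli of \cite{Co1}, the surface $\partial E$ is not assumed to belong to a foliation, so it cannot be used in a sliding argument. It is a barrier because of its extremal property.
\end{rmk}

\section{Main Result}

Assume (V), and fix $\Gamma$ and $H\in[0,1)$. Let $\Omega^-$ and $\Omega^+$ be the components of $S^2-\Gamma$, in either order, and let $D=\Omega^-\cup\Gamma$. Put
$$H_*=\frac{1+H}2,\qquad H_k=H+\frac{1-H}{k+1}\in(H,H_*] .$$
Let $r_0$ and $\delta$ be as in Section 3, and define the open sets
$$V^\pm=\{x : r(x)>r_0,\ \ \theta(x)\in\Omega^\pm,\ \ \angle(\theta(x),\Gamma)>\delta(r(x))\}.$$
Each of them is preserved by moving radially outwards. Since $\delta\to0$, the set $V^\pm$ is connected and accumulates at every point of $\Omega^\pm\cup\Gamma$.

Choose radii $R_k>r_0$ with $R_k\to\infty$ and $\delta(R_k)\leq 1/k$. Let $D_k\subset S^2$ be a compact connected region with smooth boundary, which contains the closed $1/k$-neighborhood of $D$ in its interior and lies in the open $2/k$-neighborhood of $D$. We consider only large $k$, so that $D_k\neq S^2$. Round off the corners of $\{\theta\in D_k,\ R_k\leq r\leq R_k+1\}$ to get a slightly smaller connected domain $O_k$ with
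$$O_k\supset\{\angle(\theta,D)\leq 1/k,\ \ R_k\leq r\leq R_k+1\}.$$
Consider the closed set
$$J_k=B_{R_k-1}\ \cup\ \{\theta\in D,\ r\leq R_k\}\ \cup\ \{\angle(\theta,D)\geq 2/k\}\ \cup\ \{r\geq R_k+2\}.$$
It meets $\partial O_k$ only in $\{\theta\in D,\ r=R_k\}$, where $H_{\partial O_k}<0$. So there is a smooth function $h_k\geq H_k$ with $h_k=H_k$ on $J_k$ and $h_k>H_{\partial O_k}$ on $\partial O_k$.

Let $E_k$ be the hull of $O_k$ in $B_{R_k+3}$ for the function $h_k$, and let $\Sigma_k=\partial E_k$. We first locate these surfaces, and then pass to a limit.

\begin{lem}
For large $k$, a given compact subset of $V^-$ lies in $\Int E_k$, and a given compact subset of $V^+$ misses $E_k$.
\end{lem}

\begin{proof}
Suppose that $x\in\Sigma_k\cap V^-\cap B_{R_k}$. All directions in $C_x$ lie in $\Omega^-$, and $\Sigma_k$ misses $O_k$. So $\Sigma_k\cap C_x\cap B_{R_k+1}$ lies in $J_k$, where the mean curvature is $H_k$. Lemma 3.2 with $L=R_k+1$ gives a point of $\Sigma_k$ in $O_k$, which is impossible. Thus $V^-\cap B_{R_k}$ misses $\Sigma_k$. Each of its points is joined to $O_k$ by a radial segment within this set. So it lies in $\Int E_k$.

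Next, suppose that $x\in\Sigma_k$ satisfies $r(x)>r_0$ and $\angle(\theta(x),D)>\delta(r(x))+2/k$. Then $C_x\subset J_k$. Lemma 3.2 with $L=R_k+4$ gives a point of $\Sigma_k$ outside $B_{R_k+3}$, which is impossible. The set defined by these two inequalities is a union of outward rays and misses $\Sigma_k$, so it misses $E_k$. For large $k$ it contains any given compact subset of $V^+$.
\end{proof}

\begin{lem}
A subsequence of $\{\Sigma_k\}$ converges smoothly on compact sets to a properly embedded $H$-surface $\Sigma$ that misses $V^-\cup V^+$. Each component of $\Sigma$ is the limit of a single sheet, or of two sheets with opposite outer normals. The second case can occur only if $H=0$.
\end{lem}

\begin{proof}
Fix $s$ and take $k$ large, so that $h_k=H_k$ on $B_{s+1}$. By part (1) of the Key Lemma, $\Sigma_k$ satisfies the stability inequality in $\Int B_{s+1}$ for all $\varphi\geq0$. Replacing $\varphi$ by $|\varphi|$, we see that it is stable there. So Theorem 2.4 bounds its curvature in $B_s$. Comparing $E_k$ with $E_k\cup B_s$ shows that the area of $\Sigma_k\cap\Int B_s$ is at most the area of $\partial B_s$.

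Hence, along a subsequence, $\Sigma_k$ is locally a union of a fixed number of disjoint graphs, each of which converges smoothly. The limit sheets through a point $p$ are tangent to each other, because the $\Sigma_k$ are embedded. The corresponding sheets of $\Sigma_k$ are ordered graphs over a common disk. The regions between them lie alternately inside and outside $E_k$.

Suppose that the region between two consecutive ones lies outside $E_k$. In normal coordinates at $p$, its height over the disk of radius $t$ is at most $Ct^2+o(1)$ as $k\to\infty$. Add this part of the region to $E_k$. This removes from the boundary two disks, each of area at least $\pi t^2/2$ when $t$ is small. It inserts an annulus of area at most $C't^3+o(1)$, and it increases the volume. For small $t$ and large $k$ it therefore decreases $I_{h_k}$, contrary to part (1) of the Key Lemma.

So at most two limit sheets pass through $p$. If there are two, then $E_k$ lies between the approximating sheets. The mean curvature vectors of the two limit sheets then point towards each other. As the sheets are ordered and tangent at $p$, this forces $H=0$, and then they coincide by the strong maximum principle. Thus $\Sigma$ is properly embedded. It misses $V^-\cup V^+$ by Lemma 5.1.
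\end{proof}

\begin{thm}
Let $X$ be a Cartan-Hadamard $3$-manifold with $K\leq-1$ that satisfies {\rm (V)}. Let $\Gamma\subset\PI X$ be a Jordan curve, and let $0\leq H<1$. Then there is a properly embedded stable $H$-plane $P\subset X$ with $\PI P=\Gamma$. Its mean curvature vector can be made to point to either side of $\Gamma$.
\end{thm}

\noindent \textbf{Outline:} We take a component $P$ of $\Sigma$ that separates $V^-$ from $V^+$. By the Key Lemma, the hulls $E_k$ contain larger and larger parts of $P$, and also any compact minimal surface whose boundary lies on $P$. If $P$ were not a plane, it would carry two curves crossing once. Their linking numbers give a contradiction.

\begin{proof}
\textbf{Step 1:} ({\em A Separating Component}) Pass to a further subsequence, so that the outer normals of $\Sigma_k$ converge to a unit normal $\nu$ on each component of $\Sigma$ of multiplicity one. Let $\alpha$ be a compact arc from $V^-$ to $V^+$, transverse to $\Sigma$. By Lemma 5.1, its algebraic intersection number with $\Sigma_k$ is $1$ for large $k$. The components of multiplicity two contribute nothing. So some component $P$ of multiplicity one has positive intersection number with $\alpha$.

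The surface $P$ divides $X\cong\BR^3$ into two open sets $X^-$ and $X^+$, where $\nu$ points into $X^+$. Since $V^\pm$ is connected, $V^\pm\subset X^\pm$. Every truncated cone about a point of $\Gamma$ meets both $V^-$ and $V^+$, and so it meets $P$. On the other hand, since $P$ misses $V^-\cup V^+$,
\begin{equation}\label{near}
\angle(\theta(x),\Gamma)\leq\delta(r(x))\qquad\text{for all } x\in P \text{ with } r(x)>r_0 .
\end{equation}
Hence $\PI P=\Gamma$. The surface $P$ is stable, as a smooth limit of stable surfaces. Its mean curvature vector $-H\nu$ points to the side of $\Omega^-$.

\vspace{0.2cm}

\noindent \textbf{Step 2:} ({\em Using the Barriers}) Let $t\in(R_k,R_k+1)$ be a regular value of $r|_P$. By \eqref{near}, the compact surface $P\cap B_t$ has its boundary in $O_k\subset\Int E_k$. Its mean curvature is $H<h_k$. Part (2) of the Key Lemma gives
\begin{equation}\label{inside}
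P\cap B_{R_k}\subset\Int E_k .
\end{equation}

Let $\gamma\subset P$ be a smooth simple closed curve, and let $T$ be the minimal surface given by Theorem 2.3. It is connected, because $X$ contains no closed minimal surface. By \eqref{inside} and part (2) of the Key Lemma, $T\subset E_k$ for all large $k$.

If $T$ met $X^+$, it would contain points of $X^+$ arbitrarily close to some point of $P$. Since $P$ has multiplicity one, such points lie outside $E_k$ for large $k$. Hence $T\subset P\cup X^-$. So a small push-off $\gamma^-$ of $\gamma$ in the direction $-\nu$ bounds a compact $2$-chain in $X^-$.

\vspace{0.2cm}

\noindent \textbf{Step 3:} ({\em Linking}) Suppose that the noncompact surface $P$ is not a plane. Then it has positive genus or at least two ends. So there are a simple closed curve $\gamma\subset P$ and a curve $\ell\subset P$ which meets $\gamma$ exactly once, transversely. Here $\ell$ is a closed curve or a properly embedded line.

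For large $k$, the sheet of $\Sigma_k$ near $\gamma$ is a normal graph over $P$. By \eqref{inside}, this graph lies in $X^+$. Let $\gamma_k\subset\Sigma_k$ be the curve over $\gamma$. Let $\mathcal A_k$ be the annulus formed by the normal segments from $\gamma^-$ to $\gamma_k$, so that $\mathcal A_k\cap P=\gamma$. Choose $s$ so that $B_s$ contains these annuli, the $2$-chain of Step 2, and also $\ell$ if $\ell$ is closed. Fix a large $k$ with $R_k>s$.

We define a loop $\lambda$. If $\ell$ is closed, let $\lambda=\ell$. Otherwise, follow $\ell$ in both directions from $\ell\cap\gamma$ until it first meets $\partial B_{R_k}$. By \eqref{near}, the two endpoints lie in $O_k$. Join them by an arc in $O_k$ to obtain $\lambda$. In both cases $\lambda\cap B_s\subset P$, and $\lambda\subset\Int E_k$ by \eqref{inside}.

The chain bounded by $\gamma^-$ lies in $X^-\cap B_s$, so it misses $\lambda$. Thus $\gamma^-$ has linking number $0$ with $\lambda$. By part (3) of the Key Lemma, $\gamma_k$ bounds a disk in $\partial E_k$, which also misses $\lambda$. Thus $\gamma_k$ has linking number $0$ with $\lambda$. But $\lambda$ crosses $\mathcal A_k$ exactly once, transversely, so these two linking numbers differ by $1$. This contradiction shows that $P$ is a plane.
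\end{proof}

\section{Sharpness of the Growth Condition}

As in \cite{Bo} and \cite{HR}, the example is a warped product whose warping function pushes solutions sideways. Our warping function is an explicit sum over rows of overlapping half-disks at the boundary of $\BH^2$. Each half-disk pulls a surface towards its center, and hands it to the next half-disk before it arrives there.

\begin{thm}
Let $\Phi\geq0$ be nondecreasing with $\int_0^\infty e^{-r}\Phi(r)\,dr=\infty$. Then there are a Cartan-Hadamard $3$-manifold $X$ and an open disk $\mathcal U\subset\PI X$ such that:
\begin{enumerate}
\item $K\leq-1$, and $\log|K|\leq\Phi(r)+C(r+1)$ on $B_r$ for a constant $C$;
\item no connected, noncompact, properly immersed surface of bounded mean curvature has its asymptotic boundary in $\mathcal U$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1:} ({\em The Metric}) Extend $\Phi$ by $0$ to negative numbers. Let $a_1\geq a_2\geq\cdots$ list the numbers $e^{-m/100}$, $m\geq1$, with repetitions, so that exactly $m+\lfloor\Phi(m/100-1)/19\rfloor$ terms are at least $e^{-m/100}$. Every value occurs, so
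$$e^{-1/100}a_i\leq a_{i+1}\leq a_i,\qquad e^{-i/100}\leq a_i\leq 1 .$$
The number $M(r)$ of terms with $a_i\geq e^{-r-1}$ is at most $100(r+1)+\Phi(r)/19$. Summation by parts and the hypothesis on $\Phi$ give $\sum a_i=\infty$.

We choose blocks of indices $\{p_j,\dots,q_j\}$ and centers $c_i\in\BR$ inductively, starting with $q_0=0$. Take $p_j>q_{j-1}$ so large that $2a_{p_j}\leq e^{-4q_{j-1}}$. Within the $j$th block, put
$$c_{p_j}=-j,\qquad c_{i+1}=c_i+a_i/3 .$$
Since $\sum a_i=\infty$, we can take $q_j>p_j+5$ so large that $c_{q_j-5}\geq j$. From now on, all indices run over the union of the blocks.

On the upper half-plane $\BH^2=\{(x,y):y>0\}$ define
$$\lambda_i=e^{9i},\qquad s_i=\frac{\sqrt{(x-c_i)^2+y^2}}{a_i},\qquad G_i=e^{\lambda_i(1-s_i^2)},$$
$$G=\frac{1+x^2+y^2}2+\sum_iG_i,\qquad g=\frac Gy .$$
On a compact set we have $s_i\geq2$ for large $i$, so the series converges there with all its derivatives. Let $X=\BH^2\times\BR$ with the metric
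$$\frac{dx^2+dy^2}{y^2}+g^2\,dz^2,$$
and let $o=(0,1,0)$. The metric is complete because $g\geq1$.

\vspace{0.2cm}

\noindent \textbf{Step 2:} ({\em The Curvature}) The eigenvalues of the curvature operator of $X$ are $-1$ and the eigenvalues of $-g^{-1}\Hess g$, where the Hessian is taken in $\BH^2$. The functions $1/y$, $x/y$ and $(x^2+y^2)/y$ satisfy $\Hess f=f\langle\cdot,\cdot\rangle$. Hence so does $s_i^2/y$, and the chain rule gives
$$g^{-1}\Hess g=\langle\cdot,\cdot\rangle+\sum_i\frac{G_i}G\,\lambda_i^2\;d(s_i^2)\otimes d(s_i^2).$$
So $K\leq-1$. Since $|d(s_i^2)|=2ys_i/a_i$, $\ G\geq\frac12$ and $(\lambda_i/a_i)^2\leq e^{19i}$, we also get
$$|K|\leq1+4y^2\sum_ie^{19i}\,s_i^2\min(1,2G_i).$$
The factor $s_i^2\min(1,2G_i)$ is at most a constant $C$, and it is at most $Ce^{-\lambda_i}$ when $s_i\geq2$. On $B_r$ we have $e^{-r}\leq y\leq e^r$, so $s_i\geq2$ for $i>M(r)$. Therefore $|K|\leq Ce^{2r+19M(r)}$ on $B_r$. This proves (1).

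\vspace{0.2cm}

\noindent \textbf{Step 3:} ({\em The Disk $\mathcal U$}) The slices $z=\mathrm{const}$ are totally geodesic. So each curve $t\mapsto(x,e^{-t},z)$ is a geodesic ray. Send $(x,0,z)$ to its endpoint. This extends the identity of $X$ to a map from the closed half-space $\{y\geq0\}$ into $\overline X$. The map is continuous, because the rays depend continuously on $(x,z)$.

Suppose that two of these rays stay a bounded distance apart. They have the same $x$, because the projection to $\BH^2$ is $1$-Lipschitz. They have the same $z$, because $|dz|=1/g\leq2y$. So the map is injective. By invariance of domain, applied to the doubles, it is a homeomorphism onto an open subset of $\overline X$. Let $\mathcal U$ be the image of $\{y=0\}$.

\vspace{0.2cm}

\noindent \textbf{Step 4:} ({\em Nonexistence}) Suppose that $S$ is a surface as in (2) with $\PI S\subset\mathcal U$. By Step 3, the coordinates $x,y,z$ are bounded on $S$, and $\inf_Sy=0$. Take $j$ large, so that in particular $|x|<j$ on $S$. Below, $C$ does not depend on $j$.

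Consider the piecewise linear function with value $i$ at $c_i$, for $i$ in the $j$th block. Rounding its corners gives a smooth function $n$ on $[-j,j]$ such that, on $[c_i,c_{i+1}]$,
$$|n-i|\leq2,\qquad 2/a_i\leq n'\leq4/a_i,\qquad|n''|\leq C/a_i^2 .$$
Define
$$u=4n(x)+\log y,\qquad v=-\tfrac1{10}\,n(x)-\log y .$$
At a fixed point of $S$ we have $v<0<u$ once $j$ is large. Where $y$ is small enough we have $u<0<v$. Since $S$ is connected, it has a point where $u=v=1.95\,n\geq1$.

The part of $S$ where $u,v\geq0$ is compact. So $uv$ attains its maximum on this part at a point $p$ where $uv\geq1$. Then $w=\log u+\log v$ has a local maximum on $S$ at $p$. Let $x(p)\in[c_i,c_{i+1}]$, where $j\leq p_j\leq i\leq q_j-6$. At $p$ we have $u+v=3.9\,n\leq5i$, and hence
$$\frac1{5i}\leq u,v\leq5i,\qquad e^{-4i-8}\leq y\leq2e^{-i/10}.$$
In particular $y/a_i\to0$ as $j\to\infty$. So $u$ and $v$ have bounded gradient and Hessian in $\BH^2$ at $p$, and
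\begin{equation}\label{w}
|\nabla w|\leq Ci,\qquad|\Hess_{\BH^2}w|\leq Ci^2 .
\end{equation}

We now estimate $\langle\nabla\log g,\nabla w\rangle$ at $p$. Let $D$ denote the Euclidean gradient, and put $\tau_k=n'(x)(c_k-x)$. Then
$$DG_k\cdot Du=\frac{2\lambda_kG_k}{a_k^2}\,(4\tau_k-1),\qquad DG_k\cdot Dv=\frac{2\lambda_kG_k}{a_k^2}\Big(1-\frac{\tau_k}{10}\Big).$$
For $k=i+2,\,i+3,\,i+4$ we have $0.3\,a_i\leq c_k-x\leq1.5\,a_i$. So $0.6\leq\tau_k\leq6$, and both brackets are at least $0.4$. With $G^*=G_{i+2}+G_{i+3}+G_{i+4}$, this gives
$$DG^*\cdot Dw\geq\frac{\lambda_i}{4i}\,G^* .$$
Also $s_{i+2}^2\leq(2e^{0.02}/3)^2+(y/a_{i+2})^2\leq\frac12$, so $G^*\geq e^{\lambda_{i+2}/2}$.

The other terms of $G$ are negligible. For $k\leq i+1$ we have $G_k+|DG_k|\leq(1+2\lambda_k/a_k)e^{\lambda_k}$. For $k\geq i+5$ in the same block we have $c_k-x\geq4a_k/3$. For $k$ in a later block we have $y\geq e^{-4q_j}\geq2a_k$. So $s_k\geq4/3$ for all $k\geq i+5$, and these terms and their gradients have sum at most $C$. The term $(1+x^2+y^2)/2$ and its gradient are bounded on $S$. Altogether, for large $j$,
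$$(G-G^*)+|D(G-G^*)|\leq e^{2\lambda_{i+1}}\leq e^{-\lambda_i}G^* .$$
Since $|Dw|\leq Ci\,e^{4i}$, it follows that $DG\cdot Dw\geq\lambda_iG/(5i)$. Therefore
\begin{equation}\label{drift}
\langle\nabla\log g,\nabla w\rangle=y^2\,\frac{DG\cdot Dw}G-\langle\nabla\log y,\nabla w\rangle\geq\frac{e^{\,i-16}}{5i}-Ci .
\end{equation}

In particular $\nabla w\neq0$ at $p$. This vector is normal to $S$ and orthogonal to $\partial_z$. So $T_pS$ has an orthonormal basis $e_1,e_2$ with $e_1$ tangent to $\BH^2$ and $e_2=\partial_z/g$. In the warped product, $\Hess w(e_2,e_2)=\langle\nabla\log g,\nabla w\rangle$. By \eqref{w} and \eqref{drift},
$$0\geq\Delta_Sw(p)\geq\Hess w(e_1,e_1)+\Hess w(e_2,e_2)-2|H_S||\nabla w|\geq\frac{e^{\,i-16}}{5i}-Ci^2 .$$
Since $i\geq j$, this is false for large $j$. This proves (2).
\end{proof}

\section{Concluding Remarks}

Condition (V) enters only through Lemma 3.1, and the Key Lemma holds in every $X$ with $K\leq-1$. The manifolds of Theorem 6.1 therefore still contain the spheres $\Sigma_k$. What fails there is the control of their direction.

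The $H$-planes of \cite{Co2} minimize the area functional with a volume term among disks with the same boundary. Ours are stable, and they are limits of surfaces that minimize from one side. We have not shown that they minimize among all disks. Nor do we address whether every least area plane bounded by a Jordan curve is proper, which is the conjecture of \cite{Co1}.

Finally, Theorem 5.3 identifies the closure of $P$ in $\overline X$ only as a set. A full analogue of the solution of Douglas and Rad\'o would also need a positive answer to the following.

\vspace{0.3cm}

\noindent \textbf{Question:} For the plane $P$ of Theorem 5.3, is $P\cup\Gamma$ always homeomorphic to a closed disk?

\begin{thebibliography}{CHR2}

\bibitem[An]{An} A. Ancona, {\em Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature}, Rev. Mat. Iberoamericana {\bf 10} (1994) 189--220.

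\bibitem[A1]{A1} M. Anderson, {\em Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. {\bf 58} (1983) 264--290.

\bibitem[A2]{A2} M. Anderson, {\em The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. {\bf 18} (1983) 701--721.

\bibitem[AM]{AM} L. Andersson and J. Metzger, {\em The area of horizons and the trapped region}, Comm. Math. Phys. {\bf 290} (2009) 941--972.

\bibitem[BL]{BL} V. Bangert and U. Lang, {\em Trapping quasiminimizing submanifolds in spaces of negative curvature}, Comment. Math. Helv. {\bf 71} (1996) 122--143.

\bibitem[Bo]{Bo} A. Borb\'ely, {\em The nonsolvability of the Dirichlet problem on negatively curved manifolds}, Differential Geom. Appl. {\bf 8} (1998) 217--237.

\bibitem[CHR1]{CHR1} J.-B. Casteras, I. Holopainen and J. Ripoll, {\em Convexity at infinity in Cartan-Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems}, arXiv:1507.07311.

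\bibitem[CHR2]{CHR2} J.-B. Casteras, I. Holopainen and J. Ripoll, {\em Asymptotic Plateau problem for prescribed mean curvature hypersurfaces}, arXiv:1903.11111.

\bibitem[Co1]{Co1} B. Coskunuzer, {\em Least area planes in hyperbolic $3$-space are properly embedded}, Indiana Univ. Math. J. {\bf 58} (2009) 381--392.

\bibitem[Co2]{Co2} B. Coskunuzer, {\em Asymptotic $H$-Plateau problem in $\BH^3$}, Geom. Topol. {\bf 20} (2016) 613--627.

\bibitem[Co3]{Co3} B. Coskunuzer, {\em Embedded $H$-planes in hyperbolic $3$-space}, Trans. Amer. Math. Soc. {\bf 371} (2019) 1253--1269.

\bibitem[CMT]{CMT} B. Coskunuzer, W. Meeks and G. Tinaglia, {\em Non-properly embedded $H$-planes in $\BH^3$}, J. Differential Geom. {\bf 105} (2017) 405--425.

\bibitem[Ei]{Ei} M. Eichmair, {\em Existence, regularity, and properties of generalized apparent horizons}, Comm. Math. Phys. {\bf 294} (2010) 745--760.

\bibitem[EGP]{EGP} M. Eichmair, G. Galloway and D. Pollack, {\em Topological censorship from the initial data point of view}, J. Differential Geom. {\bf 95} (2013) 389--405.

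\bibitem[HS]{HS} R. Hardt and L. Simon, {\em Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. {\bf 110} (1979) 439--486.

\bibitem[Ha]{Ha} J. Hass, {\em Intersections of least area surfaces}, Pacific J. Math. {\bf 152} (1992) 119--123.

\bibitem[HR]{HR} I. Holopainen and J. Ripoll, {\em Nonsolvability of the asymptotic Dirichlet problems for some quasilinear elliptic PDEs on Hadamard manifolds}, arXiv:1312.6285.

\bibitem[La]{La} U. Lang, {\em The asymptotic Plateau problem in Gromov hyperbolic manifolds}, Calc. Var. Partial Differential Equations {\bf 16} (2003) 31--46.

\bibitem[Ma]{Ma} F. Maggi, {\em Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.

\bibitem[Mo]{Mo} F. Morgan, {\em Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. {\bf 355} (2003) 5041--5052.

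\bibitem[RT]{RT} J. Ripoll and F. Tomi, {\em Complete minimal discs in Hadamard manifolds}, arXiv:1409.0138.

\bibitem[RST]{RST} H. Rosenberg, R. Souam and E. Toubiana, {\em General curvature estimates for stable $H$-surfaces in $3$-manifolds and applications}, J. Differential Geom. {\bf 84} (2010) 623--648.

\bibitem[So]{So} T. Soma, {\em Existence of least area planes in hyperbolic $3$-space with co-compact metric}, Topology {\bf 43} (2004) 705--716.

\bibitem[To]{To} Y. Tonegawa, {\em Existence and regularity of constant mean curvature hypersurfaces in hyperbolic space}, Math. Z. {\bf 221} (1996) 591--615.

\end{thebibliography}
\end{document}
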